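\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip,hyperref}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\title{Can one hear the topology of a spin manifold,\\ up to finitely many possibilities?}
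\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension $n\geq3$ we construct infinitely many closed connected
spin manifolds which have the same Dirac spectrum and pairwise-distinct
homotopy types. They are locally isometric, so no curvature bound restores
finiteness, and the restriction on $n$ is sharp. The isospectral finiteness
theorems known for the Laplacian on functions thus fail for the Dirac operator.

The main tool is a move on torus bundles which halves the fibre, doubles the
base and preserves the Dirac spectrum. A congruence condition on the monodromy
allows it to be repeated forever. We obtain infinite isospectral families of
Sol three-manifolds, of manifolds with unbounded Betti numbers, and of compact
K\"ahler threefolds. A second construction gives infinite families with pairwise
non-commensurable fundamental groups.
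\end{abstract}

\section{Introduction}

Isospectral manifolds need not be homeomorphic, as Vign\'eras \cite{vigneras}
and Ikeda \cite{ikeda} showed in 1980. Their examples leave room for a weaker
statement, the subject of the \emph{isospectral finiteness problem}:
\begin{quote}
\emph{Does the spectrum of a closed manifold determine its topology up to
finitely many possibilities?}
\end{quote}
For the Laplacian on functions the known results are positive.
Osgood--Phillips--Sarnak \cite{ops} proved that isospectral sets of surfaces are
compact. Brooks--Perry--Petersen \cite{bpp} proved that, in any dimension, an
isospectral family with a common lower bound on the sectional curvature has
finitely many homeomorphism types. In dimension three, a recent preprint of
Li--Wu--Zhou \cite{lwz}, building on work of Anderson \cite{anderson}, obtains
compactness and finiteness with no curvature hypothesis.

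In this paper we settle the problem for the Dirac operator of a spin manifold.
Here the answer is negative, even in dimension three and even when the local
geometry is fixed.

\paragraph{Dirac isospectral manifolds}
B\"ar \cite{baer} found pairs of Dirac isospectral spherical space forms with
different fundamental groups. Miatello--Podest\'a \cite{mp} constructed families
of pairwise non-homeomorphic flat manifolds whose size grows exponentially with
the dimension, and Boldt--Lauret \cite{bl} constructed arbitrarily large families
of lens spaces. Each of these families is finite. Ammann--B\"ar \cite{ab} found
continuous Dirac isospectral families, but these consist of metrics on one fixed
three-step nilmanifold. To our knowledge, no Dirac isospectral family with
infinitely many topological types was known in any dimension.

\paragraph{Setting the stage}
Two restrictions are needed to make the question interesting.

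The \emph{first} is connectedness, which the Dirac operator does not detect.
A circle of length $L$ with the periodic spin structure has spectrum
$\frac{2\pi}{L}\Z$. So does the union of two circles of length $L/2$, one periodic
and one antiperiodic. Repeating this gives any number of components.

The \emph{second} is that the dimension, which is determined by Weyl's law,
should be at least three. On a closed spin surface $M$ the standard heat
expansion and the Lichnerowicz formula \cite{bgv} give
\begin{equation}\label{eq:surface}
\operatorname{Tr}e^{-tD^2}=\frac{\operatorname{area}(M)}{2\pi t}-\frac{\chi(M)}{6}+O(t).
\end{equation}
Hence the Dirac spectrum determines the diffeomorphism type of a closed connected
spin manifold of dimension at most two.

Our main result covers all remaining dimensions. We call two spin manifolds
\emph{strongly Dirac isospectral} if their Dirac operators and their spinor
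connection Laplacians have the same spectra, with multiplicities, also after
twisting by any tensor power of the tangent bundle.

\begin{alphatheorem}\label{thm:main}
Let $n\geq3$. There are closed connected Riemannian spin manifolds
$M_0,M_1,M_2,\ldots$ of dimension $n$ such that any two of them
\begin{enumerate}[label=(\roman*),noitemsep]
\item are strongly Dirac isospectral;
\item have a common finite Riemannian cover;
\item have non-isomorphic first homology groups.
\end{enumerate}
For $n=3$ they can be taken to be torus bundles with Sol geometry. For $n\geq4$
they can be chosen so that $b_p(M_j)\to\infty$ as $j\to\infty$, for every $0<p<n$.
\end{alphatheorem}

Thus \emph{the Dirac spectrum determines the topology of every closed connected
spin $n$-manifold up to finitely many possibilities if and only if $n\leq2$}.
By (ii), the curvature of the $M_j$ and all its covariant derivatives are bounded
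independently of $j$. So the Dirac analogues of the theorems of \cite{bpp} and
\cite{lwz} are both false. Our examples have no bearing on the remaining cases
of the problem for the Laplacian on functions.

\paragraph{Halving torus bundles}
The link between $M_j$ and $M_{j+1}$ is a common double cover on which the two
deck transformations commute, while their lifts to spinors anticommute.
Isospectrality then follows from Sunada's argument \cite{sunada}, applied to the
dihedral group of order eight with non-trivial characters. This version of the
argument was used for drums and quantum graphs by Band--Parzanchevski--Ben-Shach
\cite{bpb}, and Sunada's method was applied to Dirac operators in \cite{baer}.

What is new here is a setting in which the step can be iterated without end,
without disconnecting the manifold and without returning to an earlier one.
Along the resulting sequence the injectivity radius tends to zero and the
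diameter tends to infinity. That the behaviour of Dirac eigenvalues under
collapse depends on the spin structure of the fibres is known from
Ammann--B\"ar \cite{ab} and Lott \cite{lott}. In our collapsing sequences the
eigenvalues do not move at all.

\paragraph{Application: K\"ahler geometry}
The same move applies to Kuga's families of complex tori over compact arithmetic
curves \cite{kuga}. It shows that a K\"ahler hypothesis does not restore finiteness.

\begin{alphatheorem}\label{thm:kaehler}
There is an infinite family of strongly Dirac isospectral, locally isometric,
compact connected K\"ahler spin manifolds of complex dimension three whose first
Betti numbers are unbounded.
\end{alphatheorem}

\paragraph{Beyond common covers}
One could still hope for finiteness up to finite covers. A second construction
rules this out.

\begin{alphatheorem}\label{thm:fields}
Let $n\geq5$. To every real quadratic field $K$ one can attach a closed connected
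Riemannian spin $n$-manifold $M_K$ so that all the $M_K$ are strongly Dirac
isospectral and locally isometric, and so that for $K\neq K'$ the groups
$\pi_1(M_K)$ and $\pi_1(M_{K'})$ have no isomorphic subgroups of finite index.
\end{alphatheorem}

The proof starts from the classical fact that the infinite-dimensional
representations in $L^2$ of a Heisenberg three-manifold do not see the shape of
the base torus; see Moore--Wolf \cite{mw} and Gordon--Wilson \cite{gw}.
The same fact shows that isospectral compactness fails on a fixed manifold
(Corollary~\ref{cor:noncompact}).

\paragraph{Structure of the paper}
Section~\ref{sec:spinors} fixes conventions and treats anticommuting involutions.
Section~\ref{sec:halving} introduces the halving move, and
Section~\ref{sec:towers} iterates it to prove Theorem~\ref{thm:main}.
Theorem~\ref{thm:kaehler} is proved in Section~\ref{sec:kaehler}.
Section~\ref{sec:fields} proves Theorem~\ref{thm:fields}; it can be read directly
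after Section~\ref{sec:spinors}.

\section{Spinors and involutions}\label{sec:spinors}

We refer to \cite{lm} for background. Let $X$ be a connected oriented Riemannian
manifold with a spin structure $P$ and spinor bundle $\Sigma X$. For $r\geq0$ the
bundle
\[
E_r=\Sigma X\otimes (TX)^{\otimes r}
\]
carries a twisted Dirac operator $D_r$ and a connection Laplacian
$\Delta_r=\nabla^*\nabla$. The Dirac operator itself is $D=D_0$.

\begin{definition}
Two closed Riemannian spin manifolds are \emph{strongly Dirac isospectral} if,
for every $r\geq0$, their operators $D_r$ have the same eigenvalues with the same
multiplicities, and so do their operators $\Delta_r$.
\end{definition}

An orientation-preserving isometry of $X$ acts on the oriented orthonormal frame
bundle. If it preserves the isomorphism class of the spin structure, it has
exactly two \emph{lifts} to $P$, which differ by the central element
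$-1\in\Spin(n)$. A lift acts on sections of $E_r$ and commutes with $D_r$ and
$\Delta_r$. The element $-1$ acts on every $E_r$ as multiplication by $-1$.

Suppose that a group $\Gamma$ acts freely and properly discontinuously on $X$ by
such isometries, and that the action is lifted to $P$. Then $\Gamma\backslash P$
is a spin structure on $\Gamma\backslash X$, and the sections of $E_r$ on the
quotient are the invariant sections on $X$.

\begin{lemma}\label{lem:involutions}
Let $N$ be a closed connected Riemannian spin manifold. Let $\alpha$ and $\beta$
be lifts of two free orientation-preserving isometric involutions of $N$, with
\[
\alpha^2=\beta^2=1,\qquad \alpha\beta=-\beta\alpha .
\]
Then the spin manifolds $\langle\alpha\rangle\backslash N$ and
$\langle\beta\rangle\backslash N$ are strongly Dirac isospectral.
\end{lemma}

\begin{proof}
Let $F$ be an eigenspace of $D_r$ or $\Delta_r$ on $N$. The eigenspaces with the
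same eigenvalue on the two quotients are the fixed subspaces $F^\alpha$ and
$F^\beta$. The operator $U=(\alpha+\beta)/\sqrt2$ on $F$ satisfies $U^2=1$ and
\[
U\alpha=\frac{1+\beta\alpha}{\sqrt2}=\beta U .
\]
It therefore maps $F^\alpha$ isomorphically onto $F^\beta$.
\end{proof}

\section{Halving torus bundles}\label{sec:halving}

Let $V$ be a finite-dimensional real vector space and $Y$ a connected manifold.
Let $\Pi$ be a group which acts linearly on $V$, and freely, properly
discontinuously and cocompactly on $Y$. Then $V\rtimes\Pi$ acts on $X=V\times Y$ by
\[
(v,\gamma)\cdot(x,y)=(v+\gamma x,\gamma y).
\]

\begin{definition}
A \emph{model} consists of these data, a $(V\rtimes\Pi)$-invariant orientation and
Riemannian metric on $X$, a spin structure $P$ on $X$, and a lift of the action of
$V\rtimes\Pi$ to $P$.
\end{definition}

Fix a model. We write $T_v$ and $R_\gamma$ for the lifts of $v\in V$ and
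$\gamma\in\Pi$, so that
\begin{equation}\label{eq:relation}
R_\gamma T_vR_\gamma^{-1}=T_{\gamma v}.
\end{equation}

\begin{definition}
An \emph{admissible triple} $(\Lambda,\eps,\Theta)$ consists of a lattice
$\Lambda\subset V$, a homomorphism $\eps\colon\Lambda\to\{\pm1\}$, and a subgroup
$\Theta\subset\Pi$ of finite index which preserves $\Lambda$ and $\eps$.
\end{definition}

For an admissible triple, \eqref{eq:relation} shows that
\[
\Gamma(\Lambda,\eps,\Theta)=\{\eps(v)T_vR_\gamma\mid v\in\Lambda,\ \gamma\in\Theta\}
\]
is a group. It is a lift of $\Lambda\rtimes\Theta$, which acts freely, properly
discontinuously and cocompactly on $X$. The quotient is a closed connected
Riemannian spin manifold $M(\Lambda,\eps,\Theta)$. It is a bundle over
$\Theta\backslash Y$ with fibre $V/\Lambda$, and $\{0\}\times Y$ gives a section.

\begin{proposition}[Halving]\label{prop:halving}
Let $(\Lambda,\eps,\Theta)$ be admissible. Let $\Lambda'$ be a $\Theta$-invariant
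lattice containing $\Lambda$ with index two, and let
$\eps'\colon\Lambda'\to\{\pm1\}$ be a homomorphism which extends $\eps$ and is
not $\Theta$-invariant. Then the stabilizer $\Theta'\subset\Theta$ of $\eps'$ has
index two. The manifolds
\[
M(\Lambda,\eps,\Theta)\qquad\text{and}\qquad M(\Lambda',\eps',\Theta')
\]
have a common Riemannian double cover and are strongly Dirac isospectral.
\end{proposition}

\begin{proof}
There are exactly two extensions of $\eps$ to $\Lambda'$, and they are opposite on
$\Lambda'\setminus\Lambda$. The group $\Theta$ permutes them non-trivially, so
$\Theta'$ has index two. Choose $w\in\Lambda'\setminus\Lambda$ and
$\gamma\in\Theta\setminus\Theta'$. Then $\eps'(\gamma w)=-\eps'(w)$, so
\[
u:=\gamma w-w\in\Lambda\qquad\text{and}\qquad\eps(u)=-1 .
\]

Put $\Gamma_N=\Gamma(\Lambda,\eps,\Theta')$ and $N=M(\Lambda,\eps,\Theta')$.
The group $\Gamma_N$ has index two in both $\Gamma(\Lambda,\eps,\Theta)$ and
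$\Gamma(\Lambda',\eps',\Theta')$. The non-trivial cosets are represented,
respectively, by
\[
\alpha=R_\gamma\qquad\text{and}\qquad\beta=\eps'(w)T_w .
\]
Hence $\alpha$ and $\beta$ induce involutions of the spin structure
$\Gamma_N\backslash P$. They cover free isometric involutions of $N$, and the two
quotients are the spin manifolds in the statement. By \eqref{eq:relation},
\[
\alpha\beta\alpha^{-1}=\eps'(w)T_{\gamma w}=T_u\beta=-\bigl(\eps(u)T_u\bigr)\beta .
\]
The element $\eps(u)T_u$ lies in $\Gamma_N$. So $\alpha\beta=-\beta\alpha$ on
$\Gamma_N\backslash P$, and Lemma~\ref{lem:involutions} applies.
\end{proof}

\section{Infinite isospectral towers}\label{sec:towers}

We now give models in which halving can be repeated indefinitely. The input is
\begin{itemize}[noitemsep]
\item a closed connected spin manifold $B$ with a surjection $\pi_1(B)\to\Z$;
\item a matrix $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ with
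\begin{equation}\label{eq:congruence}
A\equiv I\pmod 2,\qquad b\equiv2\pmod4 .
\end{equation}
\end{itemize}
Let $Y\to B$ be the associated infinite cyclic cover and $\sigma$ a generator of
its deck group. Let $V=\R^2$, and let the generator of $\Pi=\Z$ act on
$X=V\times Y$ by $(A,\sigma)$.

\begin{lemma}\label{lem:model}
The manifold $X$ has a $(V\rtimes\Z)$-invariant metric, and every such metric is
part of a model.
\end{lemma}

\begin{proof}
Choose a metric $g_B$ on $B$ and a Euclidean structure on the vector bundle
$\Z\backslash(V\times Y)\to B$. The latter is a family of inner products $h_y$ on
$V$ with $h_{\sigma y}(Av,Av)=h_y(v,v)$. The orthogonal sum $h_y+g_B$ is invariant.

Give $X$ the product orientation and the product spin structure, the one on $Y$
being pulled back from $B$. These do not depend on the metric. The map
$(A,\sigma)$ is isotopic to $(I,\sigma)$ because $\SL_2(\R)$ is connected. It
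therefore preserves the class of the spin structure and has a lift $R$.
Since $V$ is simply connected, its action lifts to a continuous action
$v\mapsto T_v$. Both $RT_vR^{-1}$ and $T_{Av}$ lift the translation by $Av$. They
depend continuously on $v$ and agree at $v=0$, so they are equal.
\end{proof}

The congruences \eqref{eq:congruence} control all the successive squares of $A$.

\begin{lemma}\label{lem:squares}
For $j\geq0$ we have $A^{2^j}\equiv I\pmod2$, and the upper right entry of
$A^{2^j}$ is $2^{j+1}$ times an odd integer.
\end{lemma}

\begin{proof}
The first claim is clear. Let $C\in\SL_2(\Z)$ satisfy $C\equiv I\pmod 2$.
Its diagonal entries are odd and their product is $1$ modulo $4$. They are
therefore congruent modulo $4$, and $\tr C\equiv2\pmod4$. Since
$C^2=(\tr C)C-I$, squaring multiplies the upper right entry by twice an odd
integer. The second claim follows by induction.
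\end{proof}

For $j\geq0$ set
\[
\Lambda_j=\Z\times2^{-j}\Z,\qquad \eps(x_1,x_2)=(-1)^{x_1},\qquad \Theta_j=2^j\Z .
\]

\begin{theorem}\label{thm:tower}
The triples $(\Lambda_j,\eps,\Theta_j)$ are admissible. The manifolds
$M_j=M(\Lambda_j,\eps,\Theta_j)$ are strongly Dirac isospectral, and any two of
them have a common finite Riemannian cover.
\end{theorem}

\begin{proof}
The generator of $\Theta_j$ acts on $V$ by
$A^{2^j}=\left(\begin{smallmatrix}a_j&b_j\\c_j&d_j\end{smallmatrix}\right)$.
Let $x=(x_1,x_2)\in\Lambda_{j+1}$. By Lemma~\ref{lem:squares}, $a_j$ is odd and
$b_jx_2$ is an integer with the same parity as $2^{j+1}x_2$. Hence $A^{2^j}$ maps
each of $\Lambda_j$ and $\Lambda_{j+1}$ into itself, and onto itself as its
determinant is one. Moreover,
\[
\eps\bigl(A^{2^j}x\bigr)=(-1)^{2^{j+1}x_2}\,\eps(x).
\]
So $\Theta_j$ preserves $\eps$ on $\Lambda_j$ but not on $\Lambda_{j+1}$.
The only subgroup of index two in $\Theta_j$ is $\Theta_{j+1}$. Thus
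Proposition~\ref{prop:halving} shows that $M_j$ and $M_{j+1}$ are strongly Dirac
isospectral. For $i<j$, the manifold $M(\Lambda_i,\eps,\Theta_j)$ covers both
$M_i$ and $M_j$.
\end{proof}

The simplest case also shows why the argument has no counterpart for functions.

\begin{example}\label{ex:sol}
Take $A=\left(\begin{smallmatrix}3&2\\4&3\end{smallmatrix}\right)$, with
eigenvalues $e^{\pm\ell}=3\pm\sqrt8$, and $B=\R/\ell\Z$ with $\sigma(z)=z+\ell$.
In linear coordinates $p,q$ with $A(p,q)=(e^\ell p,e^{-\ell}q)$, the Sol metric
\[
e^{-2z}dp^2+e^{2z}dq^2+dz^2
\]
is invariant. In the basis $(1,0),(0,2^{-j})$ of $\Lambda_j$, the torus bundles
$M_0,M_1,M_2$ have monodromies
\[
\begin{pmatrix}3&2\\4&3\end{pmatrix},\qquad
\begin{pmatrix}17&6\\48&17\end{pmatrix},\qquad
\begin{pmatrix}577&102\\3264&577\end{pmatrix}.
\]

One can separate variables, as Bolsinov--Dullin--Veselov \cite{bdv} do for the
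Laplacian. Along the fibres of $M_j$, spinors expand in the functions
$\exp(\pi i kx_1+2\pi i mx_2)$ with $k$ odd and $2^j\mid m$. Pulling back by $A$
multiplies $k+m\sqrt8$ by $3+\sqrt8$. The theorem reflects the fact that every
orbit of this unit with $k$ odd meets the set $\{2^j\mid m\}$ in exactly one orbit
of its $2^j$th power. For instance, along the orbit of $1$ the values
\[
m=0,\ 1,\ 6,\ 35,\ 204,\ 1189,\ 6930,\ 40391
\]
run once through the residues modulo $8$. Functions have $k$ even instead, and in
particular they have the frequency $k=m=0$. It contributes the Laplace eigenvalue
$(2\pi/2^j\ell)^2$, which tends to zero.
\end{example}

\paragraph{Comparing topologies}
It remains to choose the input so that the topology changes at every step.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (i) and (ii) hold for every tower in Theorem~\ref{thm:tower}.

For $n=3$ use Example~\ref{ex:sol}. As $M_j$ is a mapping torus,
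\[
H_1(M_j;\Z)\cong\Z\oplus\Lambda_j/(A^{2^j}-I)\Lambda_j .
\]
The second summand has order $|\det(A^{2^j}-I)|=t_j-2$, where $t_j=\tr A^{2^j}$.
Since $t_0=6$ and $t_{j+1}=t_j^2-2$, these orders $4,32,1152,\ldots$ increase
strictly.

For $n\geq4$ keep the same $A$ and take $B=S_2\times (S^1)^{n-4}$, where $S_g$ is
the closed oriented surface of genus $g$. Choose a surjection $\pi_1(B)\to\Z$
which factors through $\pi_1(S_2)$. Then $M_j$ fibres over
\[
B_j=\Theta_j\backslash Y=S_{2^j+1}\times(S^1)^{n-4}.
\]
The fibration has a section, so $b_p(M_j)\geq b_p(B_j)>2^{j+1}$ for
$1\leq p\leq n-3$. Poincar\'e duality gives the same bound for $3\leq p\leq n-1$.
The only case left is $n=4$, $p=2$. There $\chi(M_j)=0$ because the fibre is a
torus, and so $b_2(M_j)=2b_1(M_j)-2$. Finally, pass to a subsequence along which
$b_1$ increases strictly.
\end{proof}

Up to finite covers, every Sol manifold behaves in this way.

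\begin{corollary}
Let $M$ be a closed three-manifold locally isometric to Sol. Then some finite
Riemannian cover of $M$, with a suitable spin structure, is strongly Dirac
isospectral to closed connected Sol manifolds of infinitely many homotopy types.
\end{corollary}

\begin{proof}
A finite cover of $M$ has the form $(\Z^2\rtimes_A\Z)\backslash(\R^2\times\R)$,
with $A\in\SL_2(\Z)$ hyperbolic and with an $(\R^2\rtimes_A\Z)$-invariant metric
\cite{scott}. Replacing $A$ by a power, we may assume that $A\equiv I\pmod2$ and
$\tr A>2$. The eigenvalues of $A$ are irrational, so $b\neq0$. Let $2^e$ be the
largest power of $2$ dividing $b$. The sublattice with basis $(2^{e-1},0),(0,1)$ is
invariant, and in this basis $A$ has off-diagonal entries $2^{1-e}b$ and
$2^{e-1}c$. Thus \eqref{eq:congruence} holds on a further finite cover. Apply
Theorem~\ref{thm:tower} and compare the orders $\tr A^{2^j}-2$ as above.
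\end{proof}

\section{K\"ahler examples}\label{sec:kaehler}

We now replace the powers of a quadratic unit by a group of units in a quaternion
algebra. Consider the real matrices
\[
e_1=\begin{pmatrix}\sqrt2&0\\0&-\sqrt2\end{pmatrix},\qquad
e_2=\begin{pmatrix}0&\sqrt3\\\sqrt3&0\end{pmatrix},\qquad e_3=e_1e_2 .
\]
They are traceless, they anticommute, and their squares are $2$, $3$ and $-6$. Put
$\cO_0=\Z e_1+\Z e_2+\Z e_3$ and $\cO=\Z+\cO_0$. Since $2$ is not a square modulo
$3$, the ring $\cO$ is an order in an indefinite quaternion division algebra over
$\Q$. Its elements of determinant one therefore form a discrete cocompact subgroup
of $\SL_2(\R)$ \cite[Chapter~5]{katok}. So does the subgroup of finite index
\[
\Pi=\{\gamma\in1+4\cO\mid\det\gamma=1\}.
\]
An element of $\SL_2(\R)$ with a fixed point in the upper half-plane $\mathfrak h$
is $\pm I$ or has trace in $(-2,2)$. Traces in $\Pi$ are $2$ modulo $8$, so $\Pi$
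acts freely on $\mathfrak h$.

\paragraph{The model}
Let $Y=\mathfrak h$, let $V$ be the space of real $2\times2$ matrices, and let
$\gamma\in\SL_2(\R)$ act on $V$ by $v\mapsto v\gamma^{-1}$. The K\"ahler structure
in the next lemma is the classical one of \cite{kuga}.

\begin{lemma}\label{lem:kuga}
The group $V\rtimes\SL_2(\R)$ preserves a K\"ahler structure on
$X=V\times\mathfrak h$, and its action lifts to the spin structure of $X$.
\end{lemma}

\begin{proof}
Use the complex coordinates $\tau\in\mathfrak h$ and $z_r=v_{r1}\tau+v_{r2}$ for
$r=1,2$. A translation adds to $z_r$ an affine function of $\tau$, and
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ sends $z_r$ to
$z_r/(c\tau+d)$. So the action is holomorphic. The form
\[
\omega=\frac{i\,d\tau\wedge d\bar\tau}{2(\operatorname{Im}\tau)^2}
+\sum_{r=1}^2dv_{r2}\wedge dv_{r1}
\]
is closed and invariant. The forms
$\theta_r=dz_r-v_{r1}\,d\tau=\tau\,dv_{r1}+dv_{r2}$, together with $d\tau$, are a
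basis of the $(1,0)$-forms, and
\[
dv_{r2}\wedge dv_{r1}=\frac{i\,\theta_r\wedge\bar\theta_r}{2\operatorname{Im}\tau}.
\]
Hence $\omega$ is a K\"ahler form.

The space $X$ is contractible, so it has a unique spin structure. The fundamental
group of the connected group $V\rtimes\SL_2(\R)$ is generated by the loop $\SO(2)$.
This loop fixes the point $(0,i)$ and acts on its tangent space with weights of
absolute values $1,1,2$. Their sum is even, so the resulting loop in $\SO(6)$ lifts
to a closed loop in $\Spin(6)$. Hence the action lifts.
\end{proof}

Restricting to $V\rtimes\Pi$ gives a model in which every
$M(\Lambda,\eps,\Theta)$ is K\"ahler.

\paragraph{The tower}
Define lattices $K_j\subset\cO_0$ by
\[
K_0=\langle4e_1,4e_2,4e_3\rangle,\quad
K_1=\langle8e_1,4e_2,4e_3\rangle,\quad
K_2=\langle8e_1,8e_2,4e_3\rangle,\quad
K_{j+3}=2K_j ,
\]
and put $Q_j=2\Z+K_j$. Each $K_{j+1}$ has index two in $K_j$. For
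$q=\lfloor j/3\rfloor$ we have
$2^{q+3}\cO_0\subset K_{j+1}\subset K_j\subset2^{q+2}\cO_0$. Consequently
\begin{equation}\label{eq:products}
2K_j\subset K_{j+1},\qquad K_jK_j\subset2^{2q+4}\cO\subset Q_{j+1}.
\end{equation}
In particular $\Z+K_j$ is a ring. The inverse of $x+y\in\Pi$, with $x\in\Z$ and
$y\in\cO_0$, is $x-y$. So
\[
\Theta_j=\Pi\cap(\Z+K_j)
\]
is a subgroup of $\Pi$, and $\Theta_0=\Pi$.

\begin{lemma}\label{lem:units}
For every $j\geq0$ we have $\Theta_{j+1}\neq\Theta_j$.
\end{lemma}

\begin{proof}
We have $(2e_1+e_3)^2=2$, so the elements
\[
17+12e_1,\qquad -7+4e_2,\qquad 17+12(2e_1+e_3)
\]
have determinant one. They lie in $\Theta_j\setminus\Theta_{j+1}$ for $j=0,1,2$
respectively. If $x+y\in\Pi$, then $x$ is odd and $(x+y)^2=(2x^2-1)+2xy$.
Hence squaring maps $\Theta_j\setminus\Theta_{j+1}$ into
$\Theta_{j+3}\setminus\Theta_{j+4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kaehler}]
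Let $\langle\ ,\ \rangle$ be the symmetric bilinear form on $V$ associated with the
determinant. It is non-degenerate and $\Pi$-invariant. Let $\Lambda_j$ be the
lattice dual to $Q_j$, so that $\Lambda_j$ has index two in $\Lambda_{j+1}$. Set
\[
\eps(v)=\exp\bigl(2\pi i\langle1,v\rangle\bigr).
\]
This takes values $\pm1$ on every $\Lambda_j$, because $2\in Q_j$.

Let $\gamma=x+y\in\Theta_j$ and $l\in\{j,j+1\}$. By \eqref{eq:products} we have
$Q_ly\subset Q_{j+1}$, and so $Q_l\gamma\subset Q_l$. Hence $\Theta_j$ preserves
$Q_l$ and $\Lambda_l$. The element $\gamma$ preserves $\eps$ on $\Lambda_l$ if and
only if
\[
\gamma^{-1}-1=(x-1)-y\in Q_l .
\]
As $x$ is odd, this means that $y\in K_l$. So $\Theta_j$ preserves $\eps$ on
$\Lambda_j$, and the stabilizer in $\Theta_j$ of $\eps$ on $\Lambda_{j+1}$ is
$\Theta_{j+1}$. This is a proper subgroup by Lemma~\ref{lem:units}.

By induction and Proposition~\ref{prop:halving}, the group $\Theta_j$ has index
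$2^j$ in $\Pi$, and the K\"ahler manifolds $M(\Lambda_j,\eps,\Theta_j)$ are
strongly Dirac isospectral. The $j$th one fibres, with a section, over a $2^j$-fold
cover of the closed hyperbolic surface $\Pi\backslash\mathfrak h$. Its first Betti
number therefore exceeds $2^{j+1}$.
\end{proof}

\section{Non-commensurable examples}\label{sec:fields}

Let $G$ be a simply connected Lie group with a left-invariant metric and
orientation, and let $\Gamma\subset G$ be a cocompact lattice. A homomorphism
$\eps\colon\Gamma\to\{\pm1\}$ defines a spin structure on $\Gamma\backslash G$
\cite[\S1]{ab}. Write $L^2(\Gamma\backslash G,\eps)$ for the space of functions
with $f(\gamma g)=\eps(\gamma)f(g)$ which are square-integrable modulo $\Gamma$.
The group $G$ acts on it by right translation. The following principle is
standard; compare \cite{ab}.

\begin{lemma}\label{lem:rep}
If $L^2(\Gamma\backslash G,\eps)$ and $L^2(\Gamma'\backslash G,\eps')$ are
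unitarily equivalent, then the two spin manifolds are strongly Dirac isospectral.
\end{lemma}

\begin{proof}
A left-invariant frame identifies the $L^2$-sections of $E_r$ with
$L^2(\Gamma\backslash G,\eps)\otimes W$ for a fixed finite-dimensional space $W$.
The operators $D_r$ and $\Delta_r$ become elements of
$U(\mathfrak g)\otimes\operatorname{End}W$ which depend only on the metric on $G$.
A unitary equivalence preserves smooth vectors and intertwines the action of
$U(\mathfrak g)$ on them. It therefore identifies the eigenspaces.
\end{proof}

We will use the Stone--von Neumann theorem and induction in stages, for which we
refer to \cite[Chapter~6]{folland}.

\paragraph{The Heisenberg group}
Let $H=\R^2\times\R$ with the product
\[
(v,s)(v',s')=\bigl(v+v',\,s+s'+\det(v,v')\bigr).
\]
The group $\SL_2(\R)$ acts on $H$ by automorphisms which fix the centre pointwise.
For $k\neq0$ let $\pi_k$ be the unique irreducible unitary representation of $H$ in
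which $(0,s)$ acts by $e^{\pi iks}$.

A lattice $\Lambda\subset\R^2$ of covolume one gives a lattice
$\Gamma_\Lambda=\Lambda\times\Z$ in $H$. Put $q(v)=0$ for $v\in2\Lambda$ and
$q(v)=1$ for the other $v\in\Lambda$. Inspecting the four classes of
$\Lambda/2\Lambda$ gives
\[
q(v+v')\equiv q(v)+q(v')+\det(v,v')\pmod2 .
\]
Hence $\eps_\Lambda(v,s)=(-1)^{s+q(v)}$ is a homomorphism on $\Gamma_\Lambda$.

\begin{lemma}\label{lem:heisenberg}
There are multiplicities $m_k$, independent of $\Lambda$, such that
\[
L^2(\Gamma_\Lambda\backslash H,\eps_\Lambda)\cong\bigoplus_{k\text{ odd}}m_k\,\pi_k .
\]
\end{lemma}

\begin{proof}
The central element $(0,1)$ acts by $-1$. So the centre acts through the
characters $e^{\pi iks}$ with $k$ odd, and in particular $k\neq0$. By the
Stone--von Neumann theorem the corresponding summand is a multiple of $\pi_k$.
The group $\SL_2(\R)$ is transitive on the pairs $(\Gamma_\Lambda,\eps_\Lambda)$
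and preserves the class of each $\pi_k$. So the multiplicities do not depend on
$\Lambda$.
\end{proof}

We note a consequence for the compactness problem. In dimension three it is
implicit in the explicit spectra computed by Ammann--B\"ar \cite{ab} and
Gornet--Richardson \cite{gr}. Write $a_t=\operatorname{diag}(e^t,e^{-t})$.

\begin{corollary}\label{cor:noncompact}
For every $n\geq3$, some closed connected spin $n$-manifold carries a continuous
family of strongly Dirac isospectral metrics with unbounded diameter.
\end{corollary}

\begin{proof}
Give $H$ the left-invariant metric $|dv|^2+(ds-\det(v,dv))^2$ and let
$\Lambda_t=a_t\Z^2$. The automorphisms $a_t$ identify the spin manifolds
$\Gamma_{\Lambda_t}\backslash H$ with a single one. The resulting metrics are
strongly Dirac isospectral by Lemmas~\ref{lem:rep} and~\ref{lem:heisenberg}.
The projection to $\R^2/\Lambda_t$ is a Riemannian submersion, so the diameter is
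at least $e^{t}/2$. For $n>3$ use $\Gamma_{\Lambda_t}\times\Z^{n-3}$ in
$H\times\R^{n-3}$.
\end{proof}

\paragraph{A solvable group}
We now add two dimensions in such a way that the monodromy of a Sol manifold also
becomes invisible. Let $N=H\times\R$, with coordinates $(v,s,w)$, and let
$G=N\rtimes\R$, where $t\in\R$ acts by the automorphism
\[
\varphi_t(v,s,w)=(a_tv,\ s+2tw,\ w).
\]
For $k\neq0$ and $\mu\in\R$, let $\pi_{k,\mu}=\pi_k\otimes e^{2\pi i\mu w}$. This is
the unique irreducible unitary representation of $N$ in which $(0,s,w)$ acts by
$\exp(\pi iks+2\pi i\mu w)$. Comparing central characters gives
\begin{equation}\label{eq:shift}
\pi_{k,\mu}\circ\varphi_t\cong\pi_{k,\mu+kt}.
\end{equation}
Conjugate representations of a normal subgroup have equivalent inductions. Since
$k\neq0$, it follows that
\[
\rho_k:=\Ind_N^G\pi_{k,\mu}
\]
does not depend on $\mu$, up to equivalence.

Let $K\subset\R$ be a quadratic field, and choose a unit $e^\ell>1$ of norm one in
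its ring of integers. Multiplication by this unit is given by a matrix in
$\SL_2(\Z)$ which is conjugate over $\R$ to $a_\ell$. Hence there is a lattice
$\Lambda\subset\R^2$ of covolume one with $a_\ell\Lambda=\Lambda$. For
$w\in\ell^{-1}\Z$ the number $2\ell w$ is an even integer. So $\varphi_\ell$
preserves the lattice $\Gamma_\Lambda\times\ell^{-1}\Z$ of $N$, and also its
character $(v,s,w)\mapsto\eps_\Lambda(v,s)$. We obtain a cocompact lattice in $G$
with a character:
\[
\Gamma_K=(\Gamma_\Lambda\times\ell^{-1}\Z)\rtimes\ell\Z,\qquad
\eps_K(v,s,w,t)=\eps_\Lambda(v,s).
\]

\begin{proposition}\label{prop:independent}
For every real quadratic field $K$,
\[
L^2(\Gamma_K\backslash G,\eps_K)\cong\bigoplus_{k\text{ odd}}|k|\,m_k\,\rho_k .
\]
In particular, this representation does not depend on $K$.
\end{proposition}

\begin{proof}
Put $G_\ell=N\rtimes\ell\Z$ and $\cH=L^2(\Gamma_K\backslash G_\ell,\eps_K)$.
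By induction in stages, the left-hand side is $\Ind_{G_\ell}^G\cH$.
Since $G_\ell=\Gamma_KN$, restricting functions to $N$ identifies $\cH$, as a
representation of $N$, with
\[
L^2(\Gamma_\Lambda\backslash H,\eps_\Lambda)\otimes L^2(\R/\ell^{-1}\Z).
\]
Decompose it under the centre of $N$. Lemma~\ref{lem:heisenberg} gives
\[
\cH=\bigoplus_{k\text{ odd}}\ \bigoplus_{p\in\Z}\cH_{k,p},\qquad
\cH_{k,p}\cong m_k\,\pi_{k,p\ell}.
\]
By \eqref{eq:shift}, a suitable generator of $\ell\Z$ maps $\cH_{k,p}$ onto
$\cH_{k,p+k}$. Thus $G_\ell/N$ permutes the summands freely, and those with
$0\leq p<|k|$ represent the orbits. This says that
\[
\cH\cong\bigoplus_{k\text{ odd}}\ \bigoplus_{0\leq p<|k|}
m_k\Ind_N^{G_\ell}\pi_{k,p\ell}.
\]
Inducing to $G$ turns each $\Ind_N^{G_\ell}\pi_{k,p\ell}$ into $\rho_k$.
\end{proof}

The spectrum has thus lost all trace of $K$. The group has not.

\begin{proposition}\label{prop:recover}
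Let $r\geq0$, and let $\Gamma$ be a subgroup of finite index in
$\Gamma_K\times\Z^r$. Then the abstract group $\Gamma$ determines $K$.
\end{proposition}

\begin{proof}
The quotient $G/H$ is abelian, so $C=[\Gamma,\Gamma]$ lies in $\Gamma_\Lambda$.
An element of $\Gamma$ with coordinate $t$ acts by conjugation on the quotient
$\Lambda$ of $\Gamma_\Lambda$ as $a_t$. These coordinates form a non-zero subgroup
of $\ell\Z$, and $a_t-I$ is invertible for $t\neq0$. Taking commutators with
$\Gamma\cap\Gamma_\Lambda$, we see that the image of $C$ in $\Lambda$ has rank two.

Elements $(v,s)$ and $(v',s')$ of $H$ commute if and only if $\det(v,v')=0$.
So the centre $Z(C)$ is the kernel of $C\to\Lambda$. Hence $C/Z(C)\cong\Z^2$, and
the elements of $\Gamma$ act on it with eigenvalues $e^{\pm t}$. These are units of
$K$, and they are irrational for $t\neq0$. They therefore generate $K$.
\end{proof}

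\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Fix a left-invariant metric and orientation on $G\times\R^{n-5}$. Let $M_K$ be its
quotient by $\Gamma_K\times\Z^{n-5}$, with the spin structure given by $\eps_K$ on
the first factor and the trivial character on the second. These manifolds are
strongly Dirac isospectral by Proposition~\ref{prop:independent} and
Lemma~\ref{lem:rep}. The claim about fundamental groups is
Proposition~\ref{prop:recover}.
\end{proof}

\paragraph{Further questions}
Both constructions need an infinite fundamental group, and neither applies to
surfaces. They leave the following two questions unanswered.

\begin{question}
Does the Dirac spectrum determine a closed simply connected spin manifold up to
finitely many diffeomorphism types?
\end{question}

\begin{question}
Are Dirac isospectral sets of closed connected spin surfaces compact?
\end{question}

\end{document}
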